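# K-independent percolation on trees beyond the branching number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathieu & Temmel bounded the two critical values of $k$-independent percolation on a tree in terms of its branching number, and stated that these bounds are attained on every tree. We show that they are not, and prove sharper ones. On regular trees only half of the dependence range counts asymptotically. On an arbitrary tree we determine the lower critical value up to logarithmic factors, and the asymptotics of the upper one as $k\to\infty$. For $1$-independent site percolation on the $d$-ary tree the two values are asymptotic to $2\log\log d/(d\log d)$ and $(\log d)/d$.

**MSC:** 60K35, 82B43, 05C05.

## 1 Introduction

A percolation is $k$-independent if sets at distance greater than $k$ have independent states. The class of all such percolations on a tree has two critical densities. Below $p_{min}$ none of its members has an infinite cluster, and above $p_{max}$ all of them do.

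Lyons [6] showed that for $k=0$ both equal the reciprocal of the branching number. Balister & Bollobás [1] computed both for $1$-independent bond percolation. Mathieu & Temmel [7] proved a lower bound on $p_{min}$ and an upper bound on $p_{max}$ for every $k$. Their main theorem asserts equality on every tree, for sites and bonds alike. Later work treats other graphs [3] or adds positive association [4].

The inequalities of [7] are correct, but equality fails in general. For $1$-independent site percolation on the ternary tree the asserted value of $p_{max}$ is $3/4$, whereas proposition 12 below gives $p_{max}\le5/8$. The reason is that a vertex cannot be strongly correlated with many mutually independent branches at once, which estimates along a single ray do not detect.

We use this effect to improve both bounds. The results are in section 3. Our main new tool is the construction in section 4. Section 5 contains the remaining proofs and locates the gap in [7].

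## 2 Setup and previous results

Let $\mathbb T=(V,E)$ be an infinite, locally finite tree, hanging down from a root $o$. Write $l(v)$ for the level of $v$ and $D_j(v)$ for the set of its descendants $j$ levels lower. Two vertices are *comparable* if they lie on a common downpath. In the *$d$-ary tree* $\mathbb T_d$ every vertex has $d$ children. Subtrees inherit the downward orientation.

A *$\lambda$-flow* is a function $f\ge0$ with $f(v)=\sum_{c\in D_1(v)}f(c)\le\lambda^{-l(v)}$ for all $v$. The *branching number* $b=br(\mathbb T)$ is the supremum of the $\lambda\ge1$ admitting a nonzero $\lambda$-flow. As in [7], we assume $b<\infty$.

Fix integers $k,s\ge0$. Two vertices are *close* if they are comparable at distance at most $k$, or incomparable at distance at most $s$. A site percolation $Z=(Z_v)_{v\in V}$ is *$k,s$-independent* if $Z_U$ and $Z_W$ are independent whenever no vertex of $U$ is close to a vertex of $W$. There are two principal cases.

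- For $s=k$ this is $k$-independent **site** percolation.
- For $s=k+1$ it is $k$-independent **bond** percolation, after identifying each edge with its lower endpoint and ignoring the root.

Let $\mathcal C^{k,s}_p$ be the class of $k,s$-independent percolations in which every vertex is open with probability $p$, and put $q=1-p$. Let $A_v$ be the event that an open downray starts at $v$. We say that $Z$ *percolates* if $\mathbb P(A_v)>0$ for some $v$, that is, if an infinite cluster has positive probability. Define

$$p_{min}=\inf\{p:\text{some }Z\in\mathcal C_p^{k,s}\text{ percolates}\},\qquad p_{max}=\inf\{p:\text{every }Z\in\mathcal C_p^{k,s}\text{ percolates}\}.$$

Opening or closing vertices by independent coin flips preserves $k,s$-independence. Hence both conditions are monotone in $p$, and in examples it suffices to bound the marginals on the appropriate side. We also use the *first moment bound* [6]: if $\eta<1/b$ and, for each fixed $v$, the downpath from $v$ to $w$ is open with probability $O(\eta^{l(w)})$, then $Z$ does not percolate.

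With $0^0=1$, put

$$q_j=\frac{j^j}{(j+1)^{j+1}},\qquad G_j(b)=1-\max_{1/b\le x\le1}x^j(1-x).$$

Then $q_j\sim1/(ej)$ and $G_j(b)\ge1-q_j$, with equality if $j\ge1$ and $b\ge(j+1)/j$.

**Theorem 1** ([6, theorem 6.2]). *Independent percolation has critical value $1/b$.*

**Theorem 2** ([1]). *For $k=1$ and $s=2$ we have $p_{min}=b^{-2}$ and $p_{max}=G_1(b)$.*

**Theorem 3** ([7, propositions 17 and 26]). *For all $k$ and $s$,*

$$p_{min}\ge b^{-(k+1)},\qquad p_{max}\le G_k(b).\tag{1}$$

Theorems 3 and 4 of [7] assert equality in (1) for all $\mathbb T$, $k$ and $s$. The gap concerns only the reverse inequalities and does not affect the proof of (1).

## 3 Main results

Define the *effective range*

$$m=\min\{k,\lfloor s/2\rfloor\}.$$

It equals $\lfloor k/2\rfloor$ for $k$-independent site percolation and $\lceil k/2\rceil$ for $k$-independent bond percolation. On regular trees it takes the place of $k$.

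**Theorem 4.** *Consider $k$-independent site or bond percolation on $\mathbb T_d$, with $d\ge2$. As $d+k\to\infty$,*

$$p_{min}=d^{-(1+o(1))(m+1)},\qquad 1-p_{max}=(1+o(1))\,\frac{m^m}{(m+1)^{m+1}}.$$

For general trees we need a new parameter. A *block* is a connected set of pairwise close vertices. If $s=k$, this means a connected set of diameter at most $k$. Contracting each part of a partition $\mathcal B$ of $V$ into blocks gives a tree $\mathbb T/\mathcal B$. Put

$$\beta=\sup_{\mathcal B}\,br(\mathbb T/\mathcal B),\qquad \Lambda(t)=\min\{n\ge1:n!\ge t\}\sim\frac{\log t}{\log\log t}.$$

**Theorem 5.** *There is $c_k>0$, depending only on $k$, such that on every tree $b^{m+1}\le\beta\le b^{k+1}$ and*

$$\frac{c_k}{\beta\,\Lambda(\beta)^{k-m}}\le p_{min}\le\frac1\beta.$$

No bound on the degrees is assumed. Thus, up to logarithmic factors, the best way to percolate is to open whole blocks independently.

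Call $\mathbb T$ *thick* if it contains a subdivision of $\mathbb T_2$ whose edges are replaced by paths of bounded length.

**Theorem 6.**

(a) *If $\mathbb T$ contains $\mathbb T_d$, then $1-q_m\le p_{max}\le1-q_m+3/\sqrt d$.*

(b) *Let $b>1$ and consider $k$-independent site or bond percolation. Then*

$$\lim_{k\to\infty}k\,(1-p_{max})=\begin{cases}2/e&\text{if $\mathbb T$ is thick,}\\ 1/e&\text{otherwise.}\end{cases}$$

*In the second case $p_{max}=1-q_k$ for every $k\ge1/(b-1)$.*

The next theorem identifies the range in which the formula of [7] is valid.

**Theorem 7.** *On every tree,*

$$b^{-(k+1)}\le p_{min}\le b^{-(m+1)},\qquad G_m(b)\le p_{max}\le G_k(b).$$

*If $s\ge2k$, then equality holds in (1) on every tree. If $s<2k$, then both inequalities in (1) are strict on $\mathbb T_d$ for large $d$. For each $b\ge1$ some tree of branching number $b$ gives equality in (1) for all $k$ and $s$.*

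Among $k$-independent site and bond percolations, the cases of Lyons and of Balister & Bollobás are therefore the only ones in which $b$ determines the critical values. In the first remaining case we obtain sharp constants.

**Theorem 8.** *Consider $1$-independent site percolation.*

(a) *Let $d$ be the largest integer such that $\mathbb T$ contains $\mathbb T_d$, and let $w_d\in(0,1)$ solve $w=(1-w)^d$. Then*

$$w_d\le p_{max}\le\frac{1+\log d}{d}.$$

*Both bounds are asymptotic to $(\log d)/d$.*

(b) *On $\mathbb T_d$ with $d\ge2$,*

$$1-\Big(1-\frac1d\Big)d^{-1/d}\le p_{max}\le1-\Big(1-\frac1d\Big)d^{-1/(d-1)},$$

*and $p_{min}\sim\dfrac{2\log\log d}{d\log d}$ as $d\to\infty$.*

In (b) blocks have at most two vertices, so $d\le\beta\le2d$. The lower bound of theorem 5 has the right order there, and its logarithmic factor cannot be dropped. We do not determine the best power of $\Lambda$ for larger $k$. Nor do we find the exact critical values on a fixed $\mathbb T_d$ when $m<k$.

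## 4 Neutral majorants

Throughout this section $Z\in\mathcal C_p^{k,s}$ and $s\le2m+1$. The latter holds if $m<k$, and also if $s\in\{k,k+1\}$. Let $\mathcal G_x$ be the $\sigma$-algebra generated by the states in $\bigcup_{j\ge m}D_j(x)$.

**Lemma 9.** *The $\sigma$-algebra $\mathcal G_x$ is independent of the one generated by all $\mathcal G_y$ with $y$ incomparable to $x$. One may add $Z_v$ to the latter if $x\in D_j(v)$ and $j+m>k$.*

*Proof.* A vertex generating $\mathcal G_x$ and one generating $\mathcal G_y$ are incomparable at distance at least $2m+2>s$. The former is a descendant of $v$ at distance at least $j+m>k$. ∎

Put

$$a_j(x)=\sum_{w\in D_j(x)}\mathbb P(A_w),\qquad U_x=\sum_{w\in D_m(x)}\mathbf 1_{A_w}.$$

The event $A_w$ implies $A_c$ for some child $c$ of $w$. Hence $a_j(x)$ is nondecreasing in $j$, and $U_x\le\sum_{y\in D_\ell(x)}U_y$ for every $\ell$.

The first moment method gives $a_0(v)\le p\,a_{k+1}(v)$. The following inequality replaces part of that sum by a maximum.

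**Proposition 10.** *Let $h,\ell\ge1$ and $L\ge2$ be integers with $m+h\ell>k$. For $v\in V$ let*

$$\theta=\max\{a_{m+\ell}(x):x\in D_{i\ell}(v),\ 0\le i<h\}.$$

*Then*

$$a_0(v)\le p\,L^{h-1}\theta+\frac{(2L)^{h-1}}{L!}\,a_{m+h\ell}(v).\tag{2}$$

Fix $v$. For $x$ in the subtree rooted at $v$, let $\mathcal F_x$ be generated by $Z_v$ and all $\mathcal G_y$ with $y$ incomparable to $x$. Call a bounded $\mathcal G_x$-measurable variable $f$ *$x$-neutral* if $\mathbb E[f\mid\mathcal F_x]=\mathbb Ef$. Its *defect* is $\mathbb E(U_x-f)_+$. We build a $v$-neutral variable of small mean and small defect from the bottom up.

**Lemma 11.** *Let $\tau>0$ and $a_{m+\ell}(x)\le\tau$. Suppose that for each $y\in D_\ell(x)$ there is a $y$-neutral $f_y$ with mean $\tau$ and defect $\varepsilon_y$. Then there is an $x$-neutral $f_x$ with mean $L\tau$ and defect*

$$\varepsilon_x\le2L\sum_{y\in D_\ell(x)}\varepsilon_y+\frac{a_{m+\ell}(x)}{L!}.$$

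*Proof.* Put $\delta=\sum_y\varepsilon_y/\tau$ and $u=a_{m+\ell}(x)/\tau\le1$. If $\delta>1/2$, take the constant $f_x=L\tau$. Its defect is at most $\mathbb EU_x\le\tau\le2\sum_y\varepsilon_y$.

Now let $\delta\le1/2$. For $S\subseteq D_\ell(x)$ define

$$\chi_S=\prod_{y\in S}\frac{U_y}\tau\prod_{y\notin S}\frac{f_y-U_y}\tau,$$

and set

$$f_x=\sum_yU_y+\tau\sum_S(L-|S|)\chi_S.$$

*Neutrality.* Expanding products gives

$$\sum_S\chi_S=\prod_y\frac{f_y}\tau,\qquad \tau\sum_S|S|\chi_S=\sum_yU_y\prod_{y'\ne y}\frac{f_{y'}}\tau.$$

Each $\mathcal F_y$ contains $\mathcal F_x$ and every $\mathcal G_{y'}$ with $y'\in D_\ell(x)\setminus\{y\}$. So inside $\mathbb E[\,\cdot\mid\mathcal F_x]$ we may remove the factors $f_y/\tau$ one at a time, by conditioning on $\mathcal F_y$. The two expressions thus have conditional expectations $1$ and $\mathbb E[\sum_yU_y\mid\mathcal F_x]$. It follows that $\mathbb E[f_x\mid\mathcal F_x]=L\tau$.

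*Defect.* Since $U_x\le\sum_yU_y$,

$$(U_x-f_x)_+\le\tau L\sum_S(\chi_S)_-+\tau\sum_S(|S|-L)_+\,|\chi_S|.\tag{3}$$

By lemma 9 the pairs $(U_y,f_y)$ are independent. Moreover $\mathbb EU_y+\mathbb E|f_y-U_y|=\tau+2\varepsilon_y$ and $\sum_S\mathbb E\chi_S=1$. Therefore

$$\sum_S\mathbb E(\chi_S)_-=\frac12\Big(\prod_y(1+2\varepsilon_y/\tau)-1\Big)\le\frac{e^{2\delta}-1}2\le2\delta.$$

Using $(|S|-L)_+\le\binom{|S|}{L+1}$, we also get

$$\sum_S(|S|-L)_+\,\mathbb E|\chi_S|\le\sum_{|R|=L+1}\ \prod_{y\in R}\frac{\mathbb EU_y}\tau\prod_{y\notin R}\Big(1+\frac{2\varepsilon_y}\tau\Big)\le\frac{e\,u^{L+1}}{(L+1)!}\le\frac u{L!}.$$

Insert both bounds into (3). ∎

*Proof of proposition 10.* As $a_0(v)\le\theta$, we may assume $\theta>0$. For $y\in D_{h\ell}(v)$, lemma 9 shows that $U_y$ is independent of $\mathcal F_y$. Hence, for $x\in D_{(h-1)\ell}(v)$, the variable

$$f_x=\sum_{y\in D_\ell(x)}U_y+\theta-a_{m+\ell}(x)$$

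is $x$-neutral with mean $\theta$ and defect $0$.

Repeated use of lemma 11 gives neutral variables of mean $L^{h-1-i}\theta$ on $D_{i\ell}(v)$. Their total defect $\Delta_i$ satisfies

$$\Delta_{h-1}=0,\qquad \Delta_i\le2L\Delta_{i+1}+a_{m+h\ell}(v)/L!.$$

So $\Delta_0$ is at most the last term of (2). Finally, $Z_v$ is $\mathcal F_v$-measurable, whence

$$a_0(v)\le\mathbb E[Z_vU_v]\le\mathbb E[Z_vf_v]+\Delta_0=pL^{h-1}\theta+\Delta_0.\qquad∎$$

## 5 Proofs

### 5.1 Proof outline of theorems 4–8

We first deduce the theorems from the propositions proved below.

*Theorem 5* consists of propositions 19 and 20.

*Theorem 6.* The bound $p_{max}\ge1-q_m$ follows from proposition 16. For the upper bound in (a), assume $d\ge2$ and restrict to $\mathbb T_d$. Use theorem 3 if $m=k$. Otherwise use proposition 12 if $m=0$, and proposition 13 with $n=m$ if $m\ge1$.

For (b), a thick tree has a leafless subtree with $\gamma_j\le2^{-\lfloor j/N\rfloor}$ for some $N$, in the notation of proposition 13. Taking $n=m+\lceil\sqrt k\rceil$ there gives $1-p_{max}\ge(1-o(1))q_m$, and $q_m\sim2/(ek)$. If the tree is not thick, combine proposition 17 with theorem 3.

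*Theorem 4.* It suffices to treat the cases of fixed $k$ and of $k\to\infty$, the latter uniformly in $d$. For $p_{max}$ use theorem 6(a) in the first case. In the second, use $p_{max}\ge1-q_m$ and theorem 6(b) on $\mathbb T_2\subseteq\mathbb T_d$. Proposition 19 gives $p_{min}\le d^{-(m+1)}$. The matching lower bound is proposition 21, with $\ell=1$ and $\ell=\lceil\sqrt k\rceil$ respectively, or theorem 1 if $k=0$.

*Theorem 7.* The inequalities and the last assertion follow from theorem 3 and propositions 16 and 19. We have $m=k$ exactly when $s\ge2k$. If $m<k$, strictness follows from theorem 6(a) and proposition 21 with $\ell=1$.

*Theorem 8* follows from propositions 12, 18 and 22. ∎

### 5.2 Upper bounds on $p_{max}$

**Proposition 12.** *If $s\le1$ and $\mathbb T$ contains $\mathbb T_d$, then $p_{max}\le x+(1-x)^d$ for every $x\in(0,1]$.*

*Proof.* Work on $\mathbb T_d$ with $p\ge x+(1-x)^d$. Let $r_v$ be the probability of an open downpath from $v$ to level $N$. The subtrees rooted at the children of $v$ are independent, so

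$$r_v\ge p-\prod_{c\in D_1(v)}(1-r_c).$$

On level $N$ we have $r_v=p\ge x$. By induction $r_o\ge x$. Let $N\to\infty$. ∎

For $d\ge2$, the choices $x=(\log d)/d$ and $x=1-d^{-1/(d-1)}$ give the upper bounds in theorem 8. The choice $d=3$, $x=1/2$ gives the value $5/8$ from the introduction.

For larger $m$ we run Shearer's recursion [8] on averages over many rays, with concentration taking the place of independence along the ray. The normalisation of the means resembles Tassion's depletion argument in [4].

Suppose that $\mathbb T$ has no leaves. Let $\pi(v,x)$ be the probability that the walk from $v$ which always steps to a uniformly chosen child visits $x$. Put $\gamma_j=\sup\{\pi(v,x):v\in V,\ x\in D_j(v)\}$.

**Proposition 13.** *If $s\le2m+1$ and $n\ge\max\{m,1\}$, then $p_{max}\le1-q_n+3\sqrt{\gamma_{n+1-m}}$.*

*Proof.* Write $\gamma=\gamma_{n+1-m}$ and suppose $q\le q_n-3\sqrt\gamma$. Then $\gamma\le1/144$. Let $\xi=n/(n+1)$, so that $q_n=\xi^n(1-\xi)$ and $\xi^{-(n+1)}\le4$.

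Fix $Z\in\mathcal C_p^{k,s}$ and $N$. We construct variables $W_v\ge0$, each determined by the subtree rooted at $v$, such that

$$\mathbb EW_v=1,\qquad\mathbb EW_v^2\le18,\qquad W_v\le\xi^{-1}W_v^{(1)},\tag{4}$$

where $W_v^{(j)}=\sum_{x\in D_j(v)}\pi(v,x)W_x$. Put $W_v=1$ if $l(v)>N$.

Let $l(v)\le N$ and assume (4) strictly below $v$. Consider

$$M=W_v^{(n+1)}=\sum_{x\in D_{n+1-m}(v)}\pi(v,x)\,W_x^{(m)}.$$

The variables $W_x^{(m)}$ are independent by lemma 9, and their second moments are at most $18$ by convexity. Hence $\mathbb EM=1$ and $\operatorname{Var}M\le18\gamma\le1/8$. Iterating the last inequality of (4) gives $W_v^{(1)}\le\xi^{-n}M$. By Cauchy–Schwarz,

$$\mathbb E[(1-Z_v)W_v^{(1)}]\le\xi^{-n}\Big(q+\tfrac12\sqrt{18\gamma}\Big)\le1-\xi.$$

Thus $t=\mathbb E[Z_vW_v^{(1)}]\ge\xi$. Define $W_v=Z_vW_v^{(1)}/t$. Then $W_v\le4M$, so $\mathbb EW_v^2\le16\cdot\frac98=18$, and (4) holds at $v$.

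If $W_o>0$, then an open path joins $o$ to level $N$. By (4) this has probability at least $1/18$, for every $N$. ∎

### 5.3 Lower bounds on $p_{max}$

#### 5.3.1 The switch model

The following is the zero-one switch of [5, 7], run along downpaths. For $j=1$ it is the construction of Balister & Bollobás. That their construction extends at the price of a larger $s$ is remarked in [7].

**Model 14.** Given $j\ge0$ and a sequence $(x_n)$ in $[0,1]$, let the $X_v$ be independent Bernoulli$(x_{l(v)})$ variables. Close $v$ iff $l(v)\ge j$ and $X$ reads $0,1,\dots,1$ on the downpath of $j+1$ vertices ending at $v$.

Two states use a common $X_w$ only if both vertices lie at most $j$ levels below $w$. So the model is $j,2j$-independent.

**Lemma 15.** *In each of the following cases $(x_n)$ can be chosen so that all marginals are at least $p$ and the stated property holds.*

(a) *If $p<1-q_j$: for some $N$, almost surely no downpath of $N$ vertices is open.*

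(b) *If $p<G_j(b)$: for some $C$ and $\eta<1/b$, every downpath of $n$ vertices is open with probability at most $C\eta^n$.*

*Proof.* For $j=0$, part (a) is void and (b) holds with $x_n=p$. Let $j\ge1$.

(a) Put $x_n=\min\{1,n/R\}$ for $0\le n<R+j$ and extend periodically. A vertex is closed with probability at most

$$\max_{0\le x\le1}(1-x)(x+j/R)^j\le q_j(1+j/R)^{j+1},$$

which is less than $q$ for large $R$. A downpath through a whole period sees a $0$ first and $j$ ones last, so it contains a closed vertex.

(b) By (a) we may assume $p\ge1-q_j$. Then $q=\xi^j(1-\xi)$ for some $\xi\in[j/(j+1),1/b)$. Take $x_n=\xi$. Let $u_n$ be the probability that $n$ independent Bernoulli$(\xi)$ bits avoid the word $01^j$. It bounds the probability in question.

The word does not overlap itself, so $u_n=u_{n-1}-qu_{n-j-1}$ for $n>j$. Hence

$$\sum_{n\ge0}u_nz^n=\frac1{1-z+qz^{j+1}}.$$

The denominator has no zero in $(0,1/\xi)$. By Pringsheim's theorem the radius of convergence is at least $1/\xi$, so any $\eta\in(\xi,1/b)$ works. ∎

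Let $\mathbb S_b$ be the tree in which the vertices on level $i^2$ have $\lceil b^{2i+1}\rceil$ children, for $i\ge0$, and all others have one. It is spherically symmetric with $b^{n+O(\sqrt n)}$ vertices on level $n$, so its branching number is $b$. Apart from the root, it splits into unbranched *segments* occupying the levels $i^2+1,\dots,(i+1)^2$.

**Proposition 16.** *On every tree $p_{max}\ge G_m(b)$. On $\mathbb S_b$ we have $p_{max}\ge G_k(b)$.*

*Proof.* For the first claim, apply lemma 15(b) with $j=m$ and the first moment bound.

For the second, put on each segment an independent copy of the model of lemma 15(b) with $j=k$. The result is $k,0$-independent. A downpath from $v$ to level $n$ meets $O(\sqrt n)$ segments, so it is open with probability at most $e^{O(\sqrt n)}\eta^{n-l(v)}$. The first moment bound applies again. ∎

#### 5.3.2 Trees that are not thick

The rank functions in the next two proofs are versions of the pruning in the Red Lemma of Balogh, Peres & Pete [2].

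**Proposition 17.** *If $\mathbb T$ is not thick and $k\ge1$, then $p_{max}\ge1-q_k$.*

*Proof.* Let $p<1-q_k$ and take $N$ from lemma 15(a) with $j=k$. Put $V_0=V$. Let $V_{n+1}$ be the set of vertices that have two incomparable descendants in $V_n$, both at distance less than $N$. These sets decrease.

By local finiteness, a vertex of $\bigcap_nV_n$ has two such descendants in $\bigcap_nV_n$. Iterating would show that $\mathbb T$ is thick. So every $v$ has a finite rank $\rho(v)=\max\{n:v\in V_n\}$.

The descendants of $v$ at distance less than $N$ with rank at least $\rho(v)$ are pairwise comparable. Choose a downpath $\Gamma_v$ from $v$ that contains them all and is maximal subject to having at most $N$ vertices. Partition $V$ into such paths: start with $\Gamma_o$, and add $\Gamma_w$ whenever $w$ is uncovered and its parent is covered.

A ray from $o$ that enters a part $\Gamma_v$ either follows it for $N$ vertices or next enters a part $\Gamma_w$ with $\rho(w)<\rho(v)$. Hence every ray contains infinitely many parts with $N$ vertices. Independent copies of the model of lemma 15(a) on the parts form a $k,0$-independent percolation that does not percolate. ∎

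#### 5.3.3 Two $1$-independent models

**Proposition 18.** *Let $k=s=1$. If $\mathbb T$ does not contain $\mathbb T_{d+1}$, then $p_{max}\ge w_d$. On $\mathbb T_d$ with $d\ge2$ we have $p_{max}\ge1-(1-1/d)d^{-1/d}$.*

*Proof.* Let $\rho(v)$ be the greatest height of a complete $(d+1)$-ary tree hanging from $v$. It is finite by local finiteness. At most $d$ children $c$ of $v$ have $\rho(c)\ge\rho(v)$; call them *heavy*. Going down from $o$, call a vertex a *centre* unless it is a heavy child of a centre.

Open the non-centres independently with probability $w_d$. Open a centre iff all its heavy children are closed. This is $1$-independent, with marginals at least $w_d$.

Every downray contains a centre. If it never stepped from a centre to a heavy child, then all its later vertices would be centres of strictly decreasing rank. This is impossible, so no downray is open.

On $\mathbb T_d$, take independent bits with $\mathbb P(X_v=0)=y_{l(v)}$. Close $v$ iff $X_v=0$ and $X_c=1$ for some child $c$. This is $1$-independent, and a vertex on level $n$ is closed with probability $y_n(1-y_{n+1}^d)$.

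Let $q>(1-1/d)d^{-1/d}$. The function $y(1-y^d)$ decreases on $[d^{-1/d},1]$, so it is less than $q$ on $[y_*,1]$ for some $y_*<d^{-1/d}$. Choose $(y_n)$ periodic as follows. It starts at $1$ and descends to $y_*$ so slowly that $y_n(1-y_{n+1}^d)\le q$. It then stays at $y_*$ until the product of the numbers $dy_n^d$ over the period is less than $1$.

An open downray meets a vertex $v$ with $y_{l(v)}=1$, and hence $X_v=0$. From there on, all children of its vertices have $X=0$. The expected number of $n$-step downpaths from $v$ with this property is at most $\prod_{i=1}^ndy_{l(v)+i}^d$, which tends to $0$. ∎

### 5.4 Determining $p_{min}$

#### 5.4.1 General trees

**Proposition 19.** *We have $p_{min}\le1/\beta$ and $b^{m+1}\le\beta\le b^{k+1}$. On $\mathbb S_b$ we have $\beta=b^{k+1}$.*

*Proof.* Open the blocks of a partition $\mathcal B$ independently with probability $p$. This percolation lies in $\mathcal C_p^{k,s}$, and by theorem 1 it percolates if $p>1/br(\mathbb T/\mathcal B)$. So $p_{min}\le1/\beta$, and (1) gives $\beta\le b^{k+1}$.

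The sets $B(x)=D_0(x)\cup\dots\cup D_m(x)$ are blocks. Those with $l(x)$ divisible by $m+1$ partition $V$, and a $\lambda$-flow on $\mathbb T$ induces a $\lambda^{m+1}$-flow on the contracted tree. Hence $\beta\ge b^{m+1}$.

On $\mathbb S_b$, cut each segment from the top into intervals of $k+1$ vertices and a possible shorter remainder. The contracted tree is spherically symmetric with $b^{(k+1)n+O(\sqrt n)}$ vertices on level $n$. ∎

**Proposition 20.** *We have $p_{min}\ge c_k\,\beta^{-1}\Lambda(\beta)^{-(k-m)}$.*

*Proof.* If $m=k$, then $\beta=b^{k+1}$ and (1) applies. Let $m<k$ and $\lambda=2\beta$. Let $L\ge2$ be the least integer with

$$L!\ge2(2L)^k\lambda^{k+1}.$$

By Stirling's formula $L\le C_k\Lambda(\beta)$. Suppose that some $Z\in\mathcal C_p^{k,s}$ percolates although $2pL^{k-m}\lambda\le1$.

Apply (2) with $\ell=1$ and $h=k-m+1$, and use $a_{k+1}\le a_{(k+1)(m+1)}$. Every vertex $v$ then satisfies one of the following:

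1. $\lambda\,a_0(v)\le a_{m+1}(x)$ for some $x\in D_i(v)$ with $i\le k-m$;
2. $\lambda^{k+1}a_0(v)\le a_{(k+1)(m+1)}(v)$.

We build a partition into blocks by processing vertices, starting from some $v_0$ with $a_0(v_0)>0$.

In case 1, the path from $v$ to $x$ together with $B(x)$ is a block. Indeed, its comparable vertices are within distance $k$, and its incomparable ones within distance $2m\le s$. We add this block. The *successors* of $v$ are the $w\in D_{m+1}(x)$ with $a_0(w)>0$.

In case 2, we cut the first $(k+1)(m+1)$ levels of the subtree rooted at $v$ into $k+1$ layers of blocks $B(x)$. The successors are the $w\in D_{(k+1)(m+1)}(v)$ with $a_0(w)>0$.

Process all successors in the same way. The blocks obtained are disjoint, and we complete them by singletons to a partition $\mathcal B$.

Send a unit mass from $o$ to $v_0$. Split the mass $\mu(v)$ of each processed vertex among its successors in proportion to $a_0$. If the block of a successor $w$ lies $j\in\{1,k+1\}$ levels below the block of $v$ in $\mathbb T/\mathcal B$, then

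$$\frac{\mu(w)}{a_0(w)}\le\lambda^{-j}\,\frac{\mu(v)}{a_0(v)}.$$

Since $a_0\le1$, a block $n$ levels below the block of $v_0$ carries mass at most $\lambda^{k-n}/a_0(v_0)$. A multiple of this flow is a nonzero $\lambda$-flow on $\mathbb T/\mathcal B$. This contradicts $\lambda>\beta$. ∎

#### 5.4.2 Regular trees

**Proposition 21.** *There is an absolute constant $C$ such that on $\mathbb T_d$, for $d\ge2$, $s\le2m+1$ and $1\le\ell\le k$,*

$$p_{min}\ge\tfrac12\,d^{-m-\ell}\,\lceil Ck\log d\rceil^{-k/\ell}.$$

*Proof.* For large $C$, the integer $L=\lceil Ck\log d\rceil$ satisfies $L!\ge2(2L)^kd^{2k}$. Put $h=\lfloor(k-m)/\ell\rfloor+1$, so that $k<m+h\ell\le2k$. If $\alpha=\sup_va_0(v)>0$, then (2) gives

$$\alpha\le pL^{k/\ell}d^{m+\ell}\alpha+\alpha/2.\qquad∎$$

**Proposition 22.** *Let $k=s=1$ and $t=\log d/\log\log d$. On $\mathbb T_d$ we have $p_{min}\sim2/(dt)$.*

*Proof.* Let $p=\kappa/(dt)$, with $\kappa>0$ fixed and $d$ large.

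*A percolating model for $\kappa>2$.* Put $r=\lfloor t/\kappa\rfloor+1$. Then

$$\mathbb P(\mathrm{Bin}(d,p)\ge r)\ge(dp/r)^r(1-dp)=d^{-2/\kappa+o(1)}\ge p.$$

Open the vertices on odd levels independently with probability $p$. Open a vertex on an even level iff at least $r$ of its children are open and an independent coin succeeds. Choose the coin so that the marginal is $p$. This model is $1$-independent. If the root is open, then the even levels of its cluster form a Galton–Watson process with mean at least $r\,dp>1$.

*No percolation for $\kappa<2$.* Suppose that $Z\in\mathcal C_p^{1,1}$ has $\alpha=\sup_w\mathbb P(A_w)>0$. Note that $d\alpha\le dp<1$. Fix $v$. For each $w\in D_2(v)$, use an independent coin to enlarge $\bigcup_{x\in D_1(w)}A_x$ to an event $J_w$ of probability exactly $d\alpha$. Let $\mathbb Q$ be $\mathbb P$ conditioned on all the $J_w$. For $c\in D_1(v)$ put $N_c=\sum_{w\in D_1(c)}\mathbf 1_{A_w}$.

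For a child $w$ of $c$ we have $A_w\subseteq J_w$, and the family $(J_{w'})_{w'\ne w}$ is independent of $(Z_v,Z_c,A_w,J_w)$. Therefore

$$\mathbb P(A_v)\le\sum_c\mathbb E[Z_vZ_cN_c]=d\alpha\sum_c\mathbb E_{\mathbb Q}[Z_vZ_cN_c].\tag{5}$$

Each $J_w$ involves only its coin and the strict descendants of $w$. So $1$-independence yields the following under $\mathbb Q$.

- The variables $Z_v$ and $Z_c$ have mean $p$.
- The pairs $(Z_c,N_c)$ are independent.
- Each $N_c$ is independent of $\big(Z_v,(Z_{c'},N_{c'})_{c'\ne c}\big)$.
- Each $N_c$ is a sum of $d$ independent indicators of mean at most $1/d$. Hence $\mathbb E_{\mathbb Q}N_c\le1$ and $\mathbb E_{\mathbb Q}e^{N_c}\le e^2$.

For $n$ in the support of $N_c$ define

$$\varphi_c(n)=\mathbb Q(Z_c=1\mid Z_v=1,N_c=n),\qquad\psi_c(n)=\mathbb Q(Z_c=1\mid N_c=n).$$

Let $K\ge e$, let $I$ be a set of children of $v$, and condition on $N_c=n_c$ for $c\in I$. Jensen's inequality and the properties above give

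$$p\,K^{\sum_I\varphi_c(n_c)}\le\mathbb E_{\mathbb Q}\big[Z_vK^{\sum_IZ_c}\,\big|\,N_c=n_c,\ c\in I\big]\le\exp\Big(K\sum_I\psi_c(n_c)\Big).$$

As $I$ and the $n_c$ are arbitrary,

$$\sum_c\max_n\big(\varphi_c(n)-K\psi_c(n)\big)_+\le\frac{\log(1/p)}{\log K}.$$

Consequently every function $g\ge0$ satisfies

$$\frac1p\sum_c\mathbb E_{\mathbb Q}[Z_vZ_cg(N_c)]\le K\sum_c\mathbb E_{\mathbb Q}[Z_cg(N_c)]+\frac{\log(1/p)}{\log K}\max_c\mathbb E_{\mathbb Q}g(N_c).\tag{6}$$

Fix $\sigma\in(\kappa,2)$ and let $M=\log\log d$. For $g(n)=\min\{n,M\}$ and $K=t^\sigma$, the right side of (6) is at most

$$KdpM+(1+o(1))\,t/\sigma=(1+o(1))\,t/\sigma.$$

For $g(n)=(n-M)_+$ and $K=e$ it is $O(\log\log d)$. Indeed, $\mathbb E_{\mathbb Q}g(N_c)\le e^{2-M}$, and Jensen's inequality gives $\mathbb E_{\mathbb Q}[Z_cN_c]\le p(\log(1/p)+2)$.

Adding the two estimates in (5) yields $\mathbb P(A_v)\le(\kappa/\sigma+o(1))\alpha$, uniformly in $v$ and $Z$. For large $d$ this contradicts the definition of $\alpha$. ∎

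### 5.5 A comment on tree fission

The extremal models of [7] are built by *tree fission* [7, proposition 20], which samples the children of a vertex independently given the states of their ancestors. This makes disjoint subtrees conditionally independent. The proof in [7] concludes that they are independent, and that step fails.

For example, take the fission of Shearer's measure with $k=1$ and $3/4\le p<1$. A child of the root is closed with probability $q/p$ if the root is open, and with probability $0$ otherwise. Two children are therefore both closed with probability $q^2/p\ne q^2$, although their distance is $2$. By theorem 7, no other construction can give equality in (1) on all trees when $s<2k$.
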